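\documentclass[final]{siamltex}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\cH{\mathcal{H}}
\def\NN{\mathbb{N}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}

\title{Optimal Robustness of Fusion Frame Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\{(W_i,v_i)\}_{i\in I}$ be a fusion frame, and suppose that a local frame in each $W_i$ undergoes a Paley--Wiener perturbation with parameters $\lambda_1,\lambda_2$. Casazza, Kutyniok, and Li showed that the new subspaces form a fusion frame if $V=\sum_i v_i^2$ is finite and the parameters are small. We find the optimal form of their theorem. If the original bounds are $V\sin^2\gamma$ and $V\sin^2\delta$, then the best possible new bounds are $V\sin^2(\gamma-\theta)$ and $V\sin^2(\delta+\theta)$, where $\theta=\arcsin\lambda_1+\arcsin\lambda_2$ and all angles are truncated to $[0,\pi/2]$. We also find the optimal bounds when $V$ may be infinite and the parameters depend on $i$.

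We then characterize, for every value of $(\lambda_1,\lambda_2)$, the systems all of whose perturbations are fusion frames. In particular, the upper inequality survives all small perturbations if and only if $V<\infty$, and the lower inequality does so if and only if finitely many of the $W_i$ sum to the whole space.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Optimal Robustness of Fusion Frame Systems}{Optimal Robustness of Fusion Frame Systems}

\section{Introduction}

A fusion frame records a signal through its weighted projections onto a family of subspaces \cite{CK04,CKL08}. In a distributed system each subspace is given by a local frame, for instance by the sensors of one cluster, and these local frames drift independently of each other. One would like to know how much drift a system tolerates and what happens to its bounds. This paper answers both questions exactly.

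\subsection{Local and Global Perturbations}

The basic result is due to Casazza, Kutyniok, and Li \cite[Thm.~5.6]{CKL08}. Consider a fusion frame system with bounds $C,D$ and total weight $V=\sum_i v_i^2$, and replace each local frame by a $(\lambda_1,\lambda_2)$-perturbation. Define $\varepsilon$ by
\begin{equation}\label{eq:eps}
1-\frac{\varepsilon^2}{2}=\frac{1-\lambda_1}{1+\lambda_2}-\lambda_1\frac{1+\lambda_2}{1-\lambda_1}-\lambda_2 .
\end{equation}
Their theorem states that, if $\varepsilon^2V<C$, the new subspaces form a fusion frame with bounds
\begin{equation}\label{eq:old}
(\sqrt C-\varepsilon\sqrt V)^2\quad\mbox{and}\quad(\sqrt D+\varepsilon\sqrt V)^2 .
\end{equation}

Other stability results mostly use a global hypothesis. Sun \cite{Sun07} and Kutyniok, Paternostro, and Philipp \cite{KPP17} compare the full analysis or synthesis operators, in the tradition of \cite{Chr95,CC97}; see \cite{JRV26} for recent results of this kind. G\u{a}vru\c{t}a \cite{Gav07} and Ruiz and Calder\'on \cite{RC17} apply a single operator to all subspaces. For independently moving subspaces, Rahimi, Zandi, and Daraby \cite{RZD16} use the bounds \eqref{eq:old} with $\varepsilon$ a bound for the distance between the projections, as in \cite[Prop.~5.2]{CKL08}. Gaps and angles between spans were used to study perturbations of frame sequences in \cite{CLL00,CKKL05}. We are not aware of earlier optimal bounds for local perturbations, or of a characterization of the systems that withstand them.

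\subsection{Optimal Bounds}

The effect of a local perturbation is governed by the angle $\theta=\arcsin\lambda_1+\arcsin\lambda_2$, truncated at $\pi/2$. We show that the sharp condition is $V\sin^2\theta<C$ and that the sharp lower bound is then
\[
\bigl(\sqrt C\cos\theta-\sqrt{V-C}\,\sin\theta\bigr)^2 .
\]
There is a matching upper bound (Theorem \ref{thm:common}). Thus the admissible size of $\lambda_1+\lambda_2$ is of order $\sqrt{C/V}$, whereas \eqref{eq:eps} allows only the order $C/V$. Theorem \ref{thm:general} gives the optimal bounds when each local frame has its own parameters, with no assumption on $V$. The lower and upper bounds are attained simultaneously, even by tight fusion frames (Theorem \ref{thm:sharp}).

\subsection{Beyond Summable Weights}

The hypothesis $V<\infty$ is restrictive. It excludes every fusion frame of finite-dimensional subspaces in an infinite-dimensional space, because the fusion frame operator would be compact. One might hope to remove it, at least when the perturbed family is known to have an upper bound.

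We decide exactly when this can be done. Theorem \ref{thm:char} gives necessary and sufficient conditions for a given system to withstand all perturbations with given parameters, and the conditions for the lower inequality do not involve the weights. It follows that every system with $V=\infty$ loses its upper bound under arbitrarily small perturbations. Unless finitely many of its subspaces sum to the whole space, it also has arbitrarily small perturbations which keep an upper bound and lose the lower one. For localized perturbations, however, $V$ can be replaced by an overlap constant (Proposition \ref{prop:localized}).

\subsection{Contents}

Section \ref{sec:review} fixes the notation. Section \ref{sec:single} describes how far one local perturbation can move a subspace. The optimal bounds and their sharpness are proved in Section \ref{sec:bounds}, and the robust systems are characterized in Section \ref{sec:char}. We close with a short discussion.

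\section{Review of Fusion Frames and Notation}\label{sec:review}

Let $\cH$ be a real or complex Hilbert space, let $I\subset\NN$, and write $\pi_W$ for the orthogonal projection onto a closed subspace $W$. A family $\{(W_i,v_i)\}_{i\in I}$ of nonzero closed subspaces and positive weights is a {\em fusion frame} with bounds $0<C\le D<\infty$ if
\begin{equation}\label{eq:ff}
C\le\sum_{i\in I}v_i^2\|\pi_{W_i}f\|^2\le D\quad\mbox{for all unit vectors }f\in\cH .
\end{equation}
It is {\em Bessel} if it has a finite upper bound, and {\em $C$-tight} if $C=D$. The {\em optimal bounds} of any family are the infimum and the supremum, in $[0,\infty]$, of the sum in \eqref{eq:ff}. A {\em fusion frame system} is a fusion frame together with a frame $\{f_{ij}\}_{j\in J_i}$ for each $W_i$. We put $V=\sum_iv_i^2\in(0,\infty]$. Since the sum in \eqref{eq:ff} never exceeds $V$, we always take $D\le V$.

\begin{definition}
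Let $0\le\lambda_1,\lambda_2<1$. A sequence $\{\tilde f_j\}$ is a {\em $(\lambda_1,\lambda_2)$-perturbation} of $\{f_j\}$ if
\begin{equation}\label{eq:pw}
\|x-y\|\le\lambda_1\|x\|+\lambda_2\|y\|
\end{equation}
for all finite sums $x=\sum_ja_jf_j$ and $y=\sum_ja_j\tilde f_j$. The {\em angle} of these parameters is
\[
\theta=\min\{\arcsin\lambda_1+\arcsin\lambda_2,\ \pi/2\}.
\]
A {\em local perturbation} of a fusion frame system, with parameters $(\lambda_{1i},\lambda_{2i})_{i\in I}$, is a family $\{(\wt W_i,v_i)\}_{i\in I}$ in which $\wt W_i$ is the closed span of a $(\lambda_{1i},\lambda_{2i})$-perturbation of $\{f_{ij}\}_{j\in J_i}$. The parameters are {\em common} if they do not depend on $i$.
\end{definition}

By \eqref{eq:pw} we have $\frac{1-\lambda_1}{1+\lambda_2}\|x\|\le\|y\|\le\frac{1+\lambda_1}{1-\lambda_2}\|x\|$. Hence $f_j\mapsto\tilde f_j$ extends to an isomorphism of the closed spans. In particular, a perturbed local frame is a frame for $\wt W_i$, and \eqref{eq:pw} extends to square summable coefficients, as required in \cite{CKL08}. Note that $\theta<\pi/2$ exactly when $\lambda_1^2+\lambda_2^2<1$, and then
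\[
\sin\theta=\lambda_1\sqrt{1-\lambda_2^2}+\lambda_2\sqrt{1-\lambda_1^2}.
\]

Unless stated otherwise, a fusion frame system with bounds $C,D$ and a family of parameters with angles $\theta_i$ are fixed. We abbreviate
\[
P_i=\pi_{W_i},\qquad \wt P_i=\pi_{\wt W_i},\qquad s_i=\sin\theta_i,\qquad E=\sum_{i\in I}v_i^2s_i^2 .
\]
We write $t_+=\max\{t,0\}$ and $\sin_*t=\sin(\min\{t_+,\pi/2\})$.

For nonzero vectors let $\angle(x,y)=\arccos\bigl(\re\ip xy/(\|x\|\|y\|)\bigr)$. This is the spherical distance of the normalized vectors, so it satisfies the triangle inequality. For $f\ne0$ and $W\neq\{0\}$ we set
\begin{equation}\label{eq:alpha}
\alpha_W(f)=\arcsin\frac{\|\pi_Wf\|}{\|f\|}=\frac\pi2-\inf_{0\ne x\in W}\angle(f,x).
\end{equation}

\section{Perturbation of a Single Local Frame}\label{sec:single}

In this section $\{f_j\}$ is a frame for a nonzero closed subspace $W$, and $\theta$ is the angle of $(\lambda_1,\lambda_2)$. We show that a perturbation changes $\alpha_W(f)$ by at most $\theta$ and that, if $W\ne\cH$, every such change occurs.

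\begin{proposition}\label{prop:angle}
Let $\wt W$ be the closed span of a $(\lambda_1,\lambda_2)$-perturbation of $\{f_j\}$. Then
\begin{equation}\label{eq:angle}
|\alpha_{\wt W}(f)-\alpha_W(f)|\le\theta\quad\mbox{for all }f\ne0,
\end{equation}
and $\|\pi_W-\pi_{\wt W}\|\le\sin\theta$.
\end{proposition}

\begin{proof}
We may assume that $\theta<\pi/2$. If $x\neq0$ and $\|z-x\|\le\lambda\|x\|$ with $\lambda<1$, then $z\ne0$ and
\[
2\re\ip xz\ge\|z\|^2+(1-\lambda^2)\|x\|^2\ge2\sqrt{1-\lambda^2}\,\|x\|\|z\|,
\]
so $\angle(x,z)\le\arcsin\lambda$.

Let $x,y$ be as in \eqref{eq:pw}. They are either both zero or both nonzero. In the second case, the segment joining them contains a point $z$ with $\|z-x\|\le\lambda_1\|x\|$ and $\|z-y\|\le\lambda_2\|y\|$. Hence $\angle(x,y)\le\theta$. Such vectors $x$ and $y$ are dense in $W$ and $\wt W$, so \eqref{eq:alpha} gives \eqref{eq:angle}.

Finally, for a unit vector $f$ put $\alpha=\alpha_W(f)$ and $\beta=\alpha_{\wt W}(f)$. Then
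\[
|\ip{(\pi_W-\pi_{\wt W})f}{f}|=|\sin(\alpha-\beta)\sin(\alpha+\beta)|\le\sin\theta ,
\]
which proves the norm estimate.
\end{proof}

For the converse, call a unitary operator $U$ a {\em $\theta$-rotation} if $\re\ip{Ux}{x}\ge\cos\theta\,\|x\|^2$ for all $x$. An orthogonal sum of $\theta$-rotations is again a $\theta$-rotation.

\begin{proposition}\label{prop:realize}
If $U$ is a $\theta$-rotation, then $UW$ is the closed span of a $(\lambda_1,\lambda_2)$-perturbation of $\{f_j\}$.
\end{proposition}

\begin{proof}
Let $\phi_k=\arcsin\lambda_k$ and $t=\cos\phi_1/\cos\phi_2$. For each unit vector $x$,
\begin{align*}
\|x-tUx\|^2&\le1+t^2-2t\cos(\phi_1+\phi_2)\\
&=(\cos\phi_1-t\cos\phi_2)^2+(\sin\phi_1+t\sin\phi_2)^2=(\lambda_1+\lambda_2t)^2 .
\end{align*}
Thus $\tilde f_j=tUf_j$ satisfies \eqref{eq:pw}.
\end{proof}

All our examples are built from plane rotations, the simplest case of the direct rotations of Davis and Kahan \cite{DK70}.

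\begin{lemma}\label{lem:plane}
Let $W\ne\cH$, let $g$ be a unit vector, and put $\alpha=\alpha_W(g)$. Write $g=\sin\alpha\,w+\cos\alpha\,z$ with unit vectors $w\in W$ and $z\in W^\perp$. Let $\beta\in[0,\pi/2]$ satisfy $|\alpha-\beta|\le\theta$. Then there is a $\theta$-rotation $U$, equal to the identity on $\{w,z\}^\perp$, with $\alpha_{UW}(g)=\beta$. If $\beta\le\alpha<\pi/2$, it satisfies
\begin{equation}\label{eq:plane}
|\ip f{Uw}|\le\frac{|\ip fw|+\|\pi_Wg\|\,|\ip fg|}{\cos\alpha}\quad\mbox{for all }f\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=\alpha-\beta$, $Uw=\cos\tau\,w-\sin\tau\,z$, and $Uz=\sin\tau\,w+\cos\tau\,z$. On $\spn\{w,z\}$ we have $U+U^*=2\cos\tau\,\Id$, so $U$ is a $\theta$-rotation. The space $UW$ is the orthogonal sum of $W\cap\{w\}^\perp$ and the line through $Uw$. The vector $g$ is orthogonal to the first summand, and $\ip g{Uw}=\sin\beta$. For \eqref{eq:plane}, use $\cos\alpha\,Uw=\cos\beta\,w-\sin\tau\,g$ and $0\le\sin\tau\le\sin\alpha=\|\pi_Wg\|$.
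\end{proof}

Since the local frames can be perturbed independently, these three results give the exact worst case at each vector.

\begin{corollary}\label{cor:exact}
Suppose that $W_i\ne\cH$ for all $i$, and let $f$ be a unit vector. The minimum and the maximum of $\sum_iv_i^2\|\wt P_if\|^2$ over all local perturbations are
\[
\sum_{i\in I}v_i^2\sin_*^2(\alpha_{W_i}(f)-\theta_i)\quad\mbox{and}\quad\sum_{i\in I}v_i^2\sin_*^2(\alpha_{W_i}(f)+\theta_i).
\]
\end{corollary}

\section{Optimal Fusion Frame Bounds}\label{sec:bounds}

We now pass from the local estimate \eqref{eq:angle} to global bounds. We treat first the setting of \cite{CKL08}, then arbitrary weights and parameters, and finally the question of sharpness.

\subsection{Common Parameters}

The following lemma is a form of the classical fact that the Bhattacharyya coefficient \cite{Bha43} of two distributions does not decrease when outcomes are merged.

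\begin{lemma}\label{lem:average}
Let $m_i\ge0$ and $\sum_im_i\le M$, where $0<M<\infty$. Let $\alpha_i,\beta_i\in[0,\pi/2]$ satisfy $|\alpha_i-\beta_i|\le\theta\le\pi/2$. Define $\alpha,\beta\in[0,\pi/2]$ by
\[
M\sin^2\alpha=\sum_im_i\sin^2\alpha_i,\qquad M\sin^2\beta=\sum_im_i\sin^2\beta_i .
\]
Then $|\alpha-\beta|\le\theta$.
\end{lemma}

\begin{proof}
After adding one term with both angles zero, we have $\sum_im_i=M$. The defining identities then hold for cosines as well. By the Cauchy--Schwarz inequality,
\[
M\cos(\alpha-\beta)\ge\sum_im_i(\cos\alpha_i\cos\beta_i+\sin\alpha_i\sin\beta_i)\ge M\cos\theta .
\]
\end{proof}

\begin{theorem}\label{thm:common}
Let $V<\infty$, and write $C=V\sin^2\gamma$ and $D=V\sin^2\delta$ with $\gamma,\delta\in(0,\pi/2]$. Every local perturbation with common parameters of angle $\theta$ satisfies
\[
V\sin_*^2(\gamma-\theta)\le\sum_{i\in I}v_i^2\|\wt P_if\|^2\le V\sin_*^2(\delta+\theta)\quad\mbox{for all unit vectors }f .
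\]
In particular, it is a fusion frame if $V\sin^2\theta<C$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:angle}, Lemma \ref{lem:average} applies with $m_i=v_i^2$, $M=V$, $\alpha_i=\alpha_{W_i}(f)$, and $\beta_i=\alpha_{\wt W_i}(f)$. By \eqref{eq:ff} we have $\gamma\le\alpha\le\delta$, and hence $\gamma-\theta\le\beta\le\delta+\theta$.
\end{proof}

\begin{remark}
{\rm Under the hypothesis of \cite[Thm.~5.6]{CKL08} we have $\varepsilon<1$, and \eqref{eq:eps} gives $\sin\theta\le\lambda_1+\lambda_2\le\varepsilon^2/2$. Moreover, for $0<\theta<\gamma$,
\[
\sin(\gamma-\theta)>\sin\gamma-\sin\theta\quad\mbox{and}\quad\sin_*(\delta+\theta)<\sin\delta+\sin\theta .
\]
So Theorem \ref{thm:common} is strictly stronger than \eqref{eq:old}, even after $\varepsilon$ is replaced there by $\varepsilon^2/2$ or by $\sin\theta$. For an orthogonal decomposition into $n\ge2$ subspaces with unit weights and $\lambda_2=0$, the earlier condition forces $\lambda_1<1/(4n)$. Ours is $\lambda_1<1/\sqrt n$.

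The proof uses only \eqref{eq:angle}. That estimate also holds whenever $\|\pi_W-\pi_{\wt W}\|\le\sin\theta$, because each nonzero vector of either space then lies within the angle $\theta$ of a vector of the other. Hence the theorem also sharpens the bounds for subspace perturbations used in \cite{RZD16}.}
\end{remark}

If each subspace stays inside a prescribed region, only the overlap of these regions matters.

\begin{proposition}\label{prop:localized}
Let $V\le\infty$. Suppose that $W_i+\wt W_i\subset Z_i$, where $\{(Z_i,v_i)\}_{i\in I}$ is Bessel with bound $M\ge D$. Then the conclusions of Theorem \ref{thm:common} hold with $M$ in place of $V$ throughout.
\end{proposition}

\begin{proof}
For a unit vector $f$ put $x_i=\pi_{Z_i}f$, so that $P_if=P_ix_i$ and $\wt P_if=\wt P_ix_i$. Apply Lemma \ref{lem:average} to the indices with $x_i\ne0$, taking $m_i=v_i^2\|x_i\|^2$, $\alpha_i=\alpha_{W_i}(x_i)$, and $\beta_i=\alpha_{\wt W_i}(x_i)$.
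\end{proof}

\subsection{Arbitrary Weights and Parameters}

For $\mu\ge0$ put
\[
r_i(\mu)=\sqrt{(1-\mu)^2+4\mu s_i^2},\qquad\kappa_i^\pm(\mu)=\frac{1-\mu\pm r_i(\mu)}2 .
\]
The numbers $\kappa_i^\pm(\mu)$ are the eigenvalues of $Q-\mu P$, where $P,Q$ project onto two lines in the plane at angle $\theta_i$. Since $\kappa_i^-\le0\le\kappa_i^+$, the sums below are defined in the extended reals.

\begin{theorem}\label{thm:general}
Every local perturbation satisfies $\wt C\le\sum_iv_i^2\|\wt P_if\|^2\le\wt D$ for all unit vectors $f$, where
\[
\wt C=\sup_{\mu\ge0}\Bigl(\mu C+\sum_{i\in I}v_i^2\kappa_i^-(\mu)\Bigr),\qquad
\wt D=\inf_{\mu\ge0}\Bigl(\mu D+\sum_{i\in I}v_i^2\kappa_i^+(\mu)\Bigr).
\]
Moreover, $\wt C\ge(\sqrt C-\sqrt E)_+^2$ and $\wt D\le(\sqrt D+\sqrt E)^2$. In particular, every local perturbation is a fusion frame if $E<C$.
\end{theorem}

\begin{proof}
Let $\zeta(t)=\exp(2t\sqrt{-1})$. For all $\alpha,\beta$ we have
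\begin{equation}\label{eq:identity}
\sin^2\beta-\mu\sin^2\alpha=\tfrac12\bigl(1-\mu-\re[\zeta(\beta)-\mu\zeta(\alpha)]\bigr)
\end{equation}
and $|\zeta(\beta)-\mu\zeta(\alpha)|^2=(1-\mu)^2+4\mu\sin^2(\alpha-\beta)$. So Proposition \ref{prop:angle} gives
\[
\mu\|P_if\|^2+\kappa_i^-(\mu)\le\|\wt P_if\|^2\le\mu\|P_if\|^2+\kappa_i^+(\mu).
\]
Multiplying by $v_i^2$ and summing proves the first claim. For $\mu\ne1$ we have
\begin{equation}\label{eq:r}
|1-\mu|\le r_i(\mu)\le|1-\mu|+\frac{2\mu s_i^2}{|1-\mu|}.
\end{equation}
Thus $\wt C\ge\mu C-\mu E/(1-\mu)$ for $0\le\mu<1$, and $\wt D\le\mu D+\mu E/(\mu-1)$ for $\mu>1$. If $0<E<\infty$, take $\mu=(1-\sqrt{E/C})_+$ and $\mu=1+\sqrt{E/D}$, respectively. If $E=0$ or $E=\infty$, take $\mu=1$ or $\mu=0$ in the definitions.
\end{proof}

The condition $E<C$ is an analog of Christensen's condition for quadratically close frames \cite{Chr95}. Once Proposition \ref{prop:angle} is known, the weaker bounds $(\sqrt C-\sqrt E)^2$ and $(\sqrt D+\sqrt E)^2$ also follow from the usual comparison of analysis operators \cite{Sun07,KPP17}. The point of $\wt C$ and $\wt D$ is that they are attained.

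\subsection{Sharpness}

We need tight fusion frames whose subspaces all make a prescribed angle with a given vector.

\begin{lemma}\label{lem:tight}
Let $0<p<1$, and let $f\in\ell^2(\NN)$ be a unit vector. There are finitely many closed subspaces $X_k$ and numbers $t_k>0$ such that $\sum_kt_k=1$, $\sum_kt_k\pi_{X_k}=p\,\Id$, and $\|\pi_{X_k}f\|^2=p$ for every $k$.
\end{lemma}

\begin{proof}
Choose $m$ with $1/m<p<1-1/m$. In a space with orthonormal basis $e_0,\dots,e_m$, consider the $2m$ lines spanned by $\sqrt p\,e_0\pm\sqrt{1-p}\,e_l$, $1\le l\le m$. Consider also the $2m$ hyperplanes obtained by adding $\spn\{e_j:j\ne0,l\}$ to these lines. The projection of $e_0$ onto each of these subspaces has squared norm $p$. The averages of the projections over the two families are
\[
\operatorname{diag}\Bigl(p,\frac{1-p}m,\dots,\frac{1-p}m\Bigr)\quad\mbox{and}\quad\operatorname{diag}\Bigl(p,1-\frac pm,\dots,1-\frac pm\Bigr),
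\]
and a strict convex combination of these equals $p\,\Id$. Now replace the space and each subspace by the orthogonal sum of countably many copies, and identify $f$ with the first copy of $e_0$.
\end{proof}

A {\em splitting} of the weights replaces each index $i$ by finitely many indices, which have the parameters of $i$ and whose squared weights add up to $v_i^2$. It changes none of $V$, $E$, $\wt C$, $\wt D$.

\begin{theorem}\label{thm:sharp}
Let weights $v_i$, parameters with $0<\theta_i<\pi/2$, and numbers $0<C\le D<V$ be given. After a splitting of the weights, there is a fusion frame system with optimal bounds $C,D$ which has a local perturbation with optimal bounds $\wt C,\wt D$. Furthermore, $\wt C>0$ if and only if $E<C$.

For common parameters and $V<\infty$, the bounds of Theorem \ref{thm:common} are attained in the same sense for every $\theta\in[0,\pi/2]$. They are therefore the best possible bounds in terms of $C,D,V,\lambda_1,\lambda_2$.
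\end{theorem}

\begin{proof}
Suppose that $\alpha_i,\alpha_i'\in(0,\pi/2)$ and $\beta_i,\beta_i'\in[0,\pi/2]$ satisfy $|\alpha_i-\beta_i|\le\theta_i$, $|\alpha_i'-\beta_i'|\le\theta_i$, and
\begin{equation}\label{eq:want1}
\sum_iv_i^2\sin^2\alpha_i=C,\qquad\sum_iv_i^2\sin^2\alpha_i'=D .
\end{equation}
Fix a unit vector $f\in\ell^2(\NN)$. Lemma \ref{lem:tight} gives families $(X_{ik},t_{ik})_k$ for $p=\sin^2\alpha_i$ and $(X'_{il},t'_{il})_l$ for $p=\sin^2\alpha'_i$. In $\ell^2(\NN)\oplus\ell^2(\NN)$ take the subspaces $X_{ik}\oplus X'_{il}$, with squared weights $v_i^2t_{ik}t'_{il}$ and orthonormal bases as local frames. The weighted sum of the projections is $C\,\Id\oplus D\,\Id$, so the optimal bounds are $C,D$.

Apply Lemma \ref{lem:plane} in each of the two summands, and then Proposition \ref{prop:realize}. We obtain a local perturbation for which the sum in \eqref{eq:ff} equals $\sum_iv_i^2\sin^2\beta_i$ at $(f,0)$ and $\sum_iv_i^2\sin^2\beta'_i$ at $(0,f)$.

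For common parameters and $V<\infty$, choose $\alpha_i=\gamma$, $\alpha_i'=\delta$, $\beta_i=(\gamma-\theta)_+$, and $\beta'_i=\min\{\delta+\theta,\pi/2\}$. This proves the second part. For the first part, by Theorem \ref{thm:general} it suffices to achieve \eqref{eq:want1} together with
\begin{equation}\label{eq:want2}
\sum_iv_i^2\sin^2\beta_i\le\wt C,\qquad\sum_iv_i^2\sin^2\beta_i'\ge\wt D .
\end{equation}

We begin with the degenerate cases. In each of them, the relevant equation in \eqref{eq:want1} can be met within the stated range of angles.
\begin{itemize}
\item If $C\le E$, choose $0<\alpha_i\le\theta_i$ and $\beta_i=0$. The resulting perturbation has optimal lower bound $0$, so $\wt C=0$ in this case.
\item If $E=\infty$, choose $0<\alpha'_i\le\theta_i$ and $\beta'_i=\theta_i$.
\item If $V<\infty$ and $D\ge V-E$, choose $\pi/2-\theta_i\le\alpha_i'<\pi/2$ and $\beta_i'=\pi/2$. Here $\wt D\le V$, as $\mu=0$ shows.
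\end{itemize}
It remains to choose $\alpha_i,\beta_i$ when $E<C$, and $\alpha_i',\beta_i'$ when $E<\infty$ and $D<V-E$.

Define $a_i(\mu)\in[\theta_i,\pi/2)$ by $\zeta(\theta_i)-\mu=r_i(\mu)\zeta(a_i(\mu))$. The function $a_i$ is continuous and increasing, with $a_i(0)=\theta_i$ and limit $\pi/2$ at infinity. The expression $\zeta(\beta)-\mu\zeta(\alpha)$ equals $r_i(\mu)$ for the pair
\begin{equation}\label{eq:pair1}
(\alpha,\beta)=\bigl(a_i(\mu),\ a_i(\mu)-\theta_i\bigr),
\end{equation}
and it equals $-r_i(\mu)$ for the pair
\begin{equation}\label{eq:pair2}
(\alpha,\beta)=\bigl(\tfrac\pi2-a_i(\mu),\ \tfrac\pi2-a_i(\mu)+\theta_i\bigr).
\end{equation}
By \eqref{eq:identity}, $\sin^2\beta=\mu\sin^2\alpha+\kappa_i^-(\mu)$ for \eqref{eq:pair1}, and $\sin^2\beta=\mu\sin^2\alpha+\kappa_i^+(\mu)$ for \eqref{eq:pair2}. We use \eqref{eq:pair1} for $(\alpha_i,\beta_i)$ and \eqref{eq:pair2}, with another value of $\mu$, for $(\alpha'_i,\beta'_i)$. Then \eqref{eq:want2} follows from \eqref{eq:want1}. So we only need that
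\[
G_-(\mu)=\sum_iv_i^2\sin^2a_i(\mu)\quad\mbox{and}\quad G_+(\mu)=\sum_iv_i^2\cos^2a_i(\mu)
\]
take every value in $(E,V)$ and in $(0,V-E)$, respectively.

For $V<\infty$ this follows from continuity. Let $V=\infty$ and $E<\infty$. From $\cos2a_i=(1-\mu-2s_i^2)/r_i$ and \eqref{eq:r} we get
\[
\sin^2a_i(\mu)\le\frac{s_i^2}{(1-\mu)^2}\quad(\mu<1),\qquad
\cos^2a_i(\mu)\le\frac{s_i^2}{(\mu-1)^2}\quad(\mu>1).
\]
Hence $G_-$ is finite and continuous on $[0,1)$ with $G_-(0)=E$, and $G_+$ is finite and continuous on $(1,\infty)$ with limit $0$ at infinity. Finally,
\[
G_\mp(1)=\tfrac12\sum_iv_i^2(1\pm s_i)\ge\tfrac14\sum_iv_i^2(1-s_i^2)=\infty .
\]
By monotone convergence, $G_-(\mu)\to\infty$ as $\mu\uparrow1$ and $G_+(\mu)\to\infty$ as $\mu\downarrow1$. This completes the proof.
\end{proof}

\begin{example}\label{ex:equal}
{\rm For equal weights and common parameters, no splitting is needed. Let $\{(X_i,1)\}_{i=1}^n$ be any fusion frame of proper subspaces of a finite-dimensional space, with optimal bounds $C,D$ attained at unit vectors $x,x'$. Put $Y_i=X_{i+1}\oplus\dots\oplus X_{i+n}$, with indices modulo $n$. These subspaces have the same optimal bounds, and $\alpha_{Y_i}(x,\dots,x)=\gamma$ and $\alpha_{Y_i}(x',\dots,x')=\delta$ for all $i$. Rotating in each summand as above, we see that one local perturbation of $\{(Y_i\oplus Y_i,1)\}_{i=1}^n$ attains both bounds of Theorem \ref{thm:common}.}
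\end{example}

The lower bound is in fact nearly attained by {\em every} tight fusion frame whose subspaces have a common large dimension.

\begin{proposition}
Suppose that the system is $C$-tight, that $\dim W_i=k<d=\dim\cH<\infty$ for all $i$, and that the parameters are common. Then some local perturbation has an optimal lower bound $C'$ with
\[
0\le\sqrt{C'}-\sqrt V\sin_*(\gamma-\theta)\le\sqrt{2C/k}.
\]
\end{proposition}

\begin{proof}
Taking traces gives $Vk=Cd$, so $p=\sin^2\gamma=k/d$. Let $f$ be uniformly distributed on the unit sphere, and put $\alpha_i=\alpha_{W_i}(f)$. The variable $\sin^2\alpha_i$ has a beta distribution with mean $p$. Its variance is $2p(1-p)/(d+2)$ in the real case and $p(1-p)/(d+1)$ in the complex case. We have $\sin^2\alpha_i-p=\sin(\alpha_i-\gamma)\sin(\alpha_i+\gamma)$ and $\sin^2(\alpha_i+\gamma)\ge\min\{p,1-p\}$. Hence $\mathbb E\sin^2(\alpha_i-\gamma)\le2/d$.

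Since $\sin_*(\alpha_i-\theta)\le\sin_*(\gamma-\theta)+|\sin(\alpha_i-\gamma)|$, Minkowski's inequality yields
\[
\Bigl(\mathbb E\sum_iv_i^2\sin_*^2(\alpha_i-\theta)\Bigr)^{1/2}\le\sqrt V\sin_*(\gamma-\theta)+\sqrt{2V/d}.
\]
Choose an $f$ for which the sum is at most its mean, and apply Corollary \ref{cor:exact}. The left inequality is Theorem \ref{thm:common}.
\end{proof}

\section{Characterization of Robust Systems}\label{sec:char}

So far we have used only the bounds and the weights of a system. We now decide, for each individual system, whether all of its local perturbations are fusion frames. The two inequalities in \eqref{eq:ff} behave quite differently, so we examine them in turn.

\subsection{The Upper Inequality}

\begin{proposition}\label{prop:upper}
Every local perturbation is Bessel if and only if $E<\infty$.
\end{proposition}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:general}. Conversely, fix a unit vector $f$. Whenever $\alpha_{W_i}(f)<\theta_i$, use Lemma \ref{lem:plane} and Proposition \ref{prop:realize} to raise this angle to $\theta_i$. Leave the other local frames unchanged. Then $\sum_iv_i^2\|\wt P_if\|^2\ge E$.
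\end{proof}

\subsection{The Lower Inequality}

Corollary \ref{cor:exact} does not settle this case, because the perturbation it provides depends on the vector. We need a single perturbation which acts on infinitely many vectors at once, and we want it to remain Bessel. Define
\[
\Psi(f)=\Bigl(\sum_{i\in I}v_i^2(\|P_if\|-s_i)_+^2\Bigr)^{1/2}.
\]
By the triangle inequality, $|\Psi(f)-\Psi(g)|\le\sqrt D\,\|f-g\|$.

\begin{lemma}\label{lem:many}
Let $\theta_*=\sup_i\theta_i<\pi/2$, and let $g_1,g_2,\dots$ be a finite or infinite orthonormal sequence. For each $i$ let $k(i)\in\NN$ be such that the spaces $\spn\{g_l,P_ig_l\}$, $l\ge k(i)$, are mutually orthogonal. Then there is a Bessel local perturbation such that, for all $l$,
\begin{equation}\label{eq:many}
\sum_{i\in I}v_i^2\|\wt P_ig_l\|^2\le K\Bigl(\Psi(g_l)^2+\sum_{i:\,k(i)>l}v_i^2\|P_ig_l\|^2\Bigr),
\end{equation}
where $K$ depends only on $\theta_*$.
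\end{lemma}

\begin{proof}
Put $\sigma=(\theta_*+\pi/2)/2$ and $c=\min\{\cos\sigma,\sin\sigma-\sin\theta_*\}>0$. Let $\alpha_{il}=\alpha_{W_i}(g_l)$ and
\[
L_i=\{l\ge k(i):0<\alpha_{il}\le\sigma\}.
\]
For $l\in L_i$ put $w_{il}=P_ig_l/\|P_ig_l\|$. In the plane $\spn\{g_l,P_ig_l\}$ take the rotation of Lemma \ref{lem:plane} which changes $\alpha_{il}$ to $(\alpha_{il}-\theta_i)_+$. Let $U_i$ be the orthogonal sum of these rotations over $l\in L_i$, extended by the identity. By Proposition \ref{prop:realize}, the spaces $\wt W_i=U_iW_i$ form a local perturbation.

The space $\wt W_i$ arises from $W_i$ by replacing the orthonormal vectors $w_{il}$ with $U_iw_{il}$ and keeping their orthogonal complement in $W_i$. Hence \eqref{eq:plane} gives, for all $f\in\cH$,
\begin{equation}\label{eq:domination}
\|\wt P_if\|^2\le\frac2{c^2}\Bigl(\|P_if\|^2+\sum_{l\ge k(i)}\|P_ig_l\|^2|\ip f{g_l}|^2\Bigr).
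\end{equation}
Multiplying by $v_i^2$ and summing shows that the perturbation is Bessel with bound $4D/c^2$.

If $l<k(i)$, then \eqref{eq:domination} gives $\|\wt P_ig_l\|^2\le2c^{-2}\|P_ig_l\|^2$. If $l\ge k(i)$, we claim that
\[
c\,\|\wt P_ig_l\|\le(\sin\alpha_{il}-s_i)_+ .
\]
For $l\in L_i$ the left side is at most $(\alpha_{il}-\theta_i)_+\cos\sigma$, and the claim follows from the mean value theorem. For $l\notin L_i$ we have $U_ig_l=g_l$, so $\|\wt P_ig_l\|=\sin\alpha_{il}$. Then either $\alpha_{il}=0$, or $\alpha_{il}>\sigma$ and the right side is at least $c$. This proves the claim, and \eqref{eq:many} follows with $K=2/c^2$.
\end{proof}

The next two proofs are gliding hump arguments. They use the following observation. If unit vectors $f_n$ tend weakly to zero and $F$ is a finite-dimensional subspace, then $\pi_Ff_n\to0$. So for large $n$ there are unit vectors $f_n'\perp F$ with $\|f_n'-f_n\|\to0$.

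\begin{theorem}\label{thm:lower}
Let $\sup_i\theta_i<\pi/2$. The following three statements are equivalent.
\begin{enumerate}
\item[{\rm(i)}] Every local perturbation has a positive lower bound.
\item[{\rm(ii)}] Every Bessel local perturbation is a fusion frame.
\item[{\rm(iii)}] The function $\Psi$ has no zero on the unit sphere, and it does not tend to zero along any weakly null sequence of unit vectors.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear.

(iii) $\Rightarrow$ (i). By Proposition \ref{prop:angle}, $\Psi(f)^2\le\sum_iv_i^2\|\wt P_if\|^2$ for unit vectors $f$. Suppose that the right side tends to zero along unit vectors $f_n$. Passing to a subsequence, let $f_n\to f$ weakly. Then $\wt P_if=0$ for all $i$. If $f\ne0$, then $\Psi(f/\|f\|)=0$. If $f=0$, then $\Psi$ tends to zero along a weakly null sequence. Both contradict (iii).

(ii) $\Rightarrow$ (iii). If $\Psi(g_1)=0$ for a unit vector $g_1$, apply Lemma \ref{lem:many} to this single vector with $k(i)=1$. The resulting Bessel perturbation has all its subspaces orthogonal to $g_1$, so (ii) fails.

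Now suppose that $\Psi$ tends to zero along a weakly null sequence of unit vectors. We choose inductively unit vectors $g_k$ and integers $0=N_0<N_1<\cdots$ such that
\begin{equation}\label{eq:orth}
g_k\perp g_l\quad\mbox{and}\quad g_k\perp P_ig_l\qquad\mbox{for all }l<k\mbox{ and }i\le N_{k-1},
\end{equation}
and such that
\[
\Psi(g_k)\le\frac1k,\qquad\sum_{i>N_k}v_i^2\|P_ig_k\|^2\le\frac1k .
\]
The vector $g_k$ exists by the observation above and the Lipschitz continuity of $\Psi$. The integer $N_k$ then exists because the series converges.

Define $k(i)$ by $N_{k(i)-1}<i\le N_{k(i)}$. If $k>l\ge k(i)$, then $i\le N_{k-1}$, so $\spn\{g_k,P_ig_k\}\perp\spn\{g_l,P_ig_l\}$ by \eqref{eq:orth}. Thus Lemma \ref{lem:many} applies. Since $k(i)>l$ means $i>N_l$, the right side of \eqref{eq:many} tends to zero as $l\to\infty$. Again (ii) fails.
\end{proof}

\subsection{The Characterization for Common Parameters}

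For common parameters the weights disappear from the criterion for the lower inequality.

\begin{theorem}\label{thm:char}
Let the parameters be common, with $0<\lambda_1^2+\lambda_2^2<1$, and put $s=\lambda_1\sqrt{1-\lambda_2^2}+\lambda_2\sqrt{1-\lambda_1^2}$. Every local perturbation is a fusion frame if and only if the following three conditions hold.
\begin{enumerate}
\item[{\rm(a)}] $\sum_iv_i^2<\infty$.
\item[{\rm(b)}] No unit vector $f$ satisfies $\|P_if\|\le s$ for all $i$.
\item[{\rm(c)}] No weakly null sequence of unit vectors $f_n$ satisfies $\limsup_n\|P_if_n\|\le s$ for all $i$.
\end{enumerate}
More precisely, {\rm(a)} holds if and only if every local perturbation is Bessel. Conditions {\rm(b)} and {\rm(c)} together are equivalent to each of the statements {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:lower}, whether or not {\rm(a)} holds.
\end{theorem}

\begin{proof}
The claim about (a) is Proposition \ref{prop:upper}. Condition (b) says that $\Psi$ has no zero on the unit sphere. Also, $\Psi(f_n)\to0$ implies $\limsup_n\|P_if_n\|\le s$ for all $i$. By Theorem \ref{thm:lower}, it remains to show that if (c) fails, then $\Psi$ tends to zero along an orthonormal sequence. For this it suffices to find, for each $m\in\NN$ and each finite-dimensional subspace $F$, a unit vector $h\perp F$ with
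\begin{equation}\label{eq:h}
\Psi(h)\le\bigl(1+\sqrt{2D}/s\bigr)/\sqrt m .
\end{equation}

Using a sequence that violates (c), choose inductively unit vectors $g_1,\dots,g_m\in F^\perp$ and integers $0=N_0<\dots<N_m$ which satisfy \eqref{eq:orth} and
\[
\|P_ig_k\|^2\le s^2+\frac1m\quad(i\le N_{k-1}),\qquad\sum_{i>N_k}v_i^2\|P_ig_k\|^2\le\frac1{m^2}.
\]
Put $h=m^{-1/2}(g_1+\dots+g_m)$. Define $k(i)$ as before, with $k(i)=m+1$ for $i>N_m$.

For fixed $i$, the vectors $P_ig_l$ with $l\ge k(i)$ are mutually orthogonal. The first has norm at most $1$, and the others have squared norm at most $s^2+1/m$. So their sum has squared norm at most $ms^2+2$, and
\[
\|P_ih\|\le s+\sqrt{\frac2m}+\frac1{\sqrt m}\sum_{l<k(i)}\|P_ig_l\| .
\]
Only the indices with $\|P_ih\|>s$ contribute to $\Psi(h)$. By \eqref{eq:ff}, their squared weights add up to at most $D/s^2$. Minkowski's inequality now gives
\[
\Psi(h)\le\sqrt{\frac2m}\,\frac{\sqrt D}s+\frac1{\sqrt m}\sum_{l=1}^m\Bigl(\sum_{i>N_l}v_i^2\|P_ig_l\|^2\Bigr)^{1/2},
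\]
and \eqref{eq:h} follows.
\end{proof}

\begin{remark}
{\rm In the remaining range $\lambda_1^2+\lambda_2^2\ge1$, every local perturbation is a fusion frame if and only if $V<\infty$ and $W_i=\cH$ for some $i$. Indeed, the upper inequality is covered by Proposition \ref{prop:upper}. If all $W_i$ are proper, Corollary \ref{cor:exact} with $\theta=\pi/2$ gives a perturbation orthogonal to any prescribed vector. If $W_i=\cH$, then $\wt W_i=\cH$, because a $(\lambda_1,\lambda_2)$-perturbation of a frame for $\cH$ is a frame for $\cH$ whenever $\lambda_1,\lambda_2<1$ \cite{CC97}.}
\end{remark}

We can now say which systems admit a perturbation theorem at all.

\begin{corollary}\label{cor:dichotomy}
Let a fusion frame system for $\cH$ be given.
\begin{enumerate}
\item[{\rm(i)}] There are common parameters $(\lambda_1,\lambda_2)\ne(0,0)$ for which every local perturbation is a fusion frame if and only if $\sum_iv_i^2<\infty$.
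\item[{\rm(ii)}] There are common parameters $(\lambda_1,\lambda_2)\ne(0,0)$ for which every Bessel local perturbation is a fusion frame if and only if $\cH=W_{i_1}+\dots+W_{i_n}$ for finitely many indices.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). This follows from Theorem \ref{thm:common} and Proposition \ref{prop:upper}.

(ii). If $\cH=W_{i_1}+\dots+W_{i_n}$, then the map $(x_k)\mapsto\sum_kv_{i_k}x_k$ from $\bigoplus_kW_{i_k}$ to $\cH$ is onto, so its adjoint is bounded below. This finite subfamily is therefore a fusion frame. By Theorem \ref{thm:common} it keeps a positive lower bound for small parameters, and so does the whole family.

Otherwise, none of the positive operators $\sum_{i\le n}P_i$ is onto, so none is bounded below. Choose unit vectors $f_n$ with $\sum_{i\le n}\|P_if_n\|^2\le1/n$. Then $P_if_n\to0$ for every $i$. Since the $W_i$ span a dense subspace, $f_n\to0$ weakly. Hence condition (c) of Theorem \ref{thm:char} fails for every $s>0$. This covers all parameters with $0<\lambda_1^2+\lambda_2^2<1$, and enlarging the parameters only enlarges the class of perturbations.
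\end{proof}

\section{Discussion}

A local Paley--Wiener perturbation can turn a subspace by the angle $\arcsin\lambda_1+\arcsin\lambda_2$ and no further. For common parameters the fusion frame bounds, measured as angles relative to the total weight, move by at most the same amount. This gives the optimal form of the theorem of Casazza, Kutyniok, and Li in terms of the quantities that appear in it. Optimality here allows the weights to be split, except in the setting of Example \ref{ex:equal}. We have not determined the best bounds for a prescribed list of unequal weights.

The summability of the weights is necessary for every single system. In particular, by Corollary \ref{cor:dichotomy}, a system of finite-dimensional subspaces in an infinite-dimensional space never tolerates a uniform local error, however small, even when the upper bound is known to persist. For such systems the errors must be restricted further. Theorem \ref{thm:general} does this through their decay, and Proposition \ref{prop:localized} through their localization.

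\end{document}
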